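# A short proof of Hölder continuity for complex Hessian equations on compact Hermitian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Y. Xu's Hölder estimate for complex Hessian equations with $L^p$ right-hand side on compact Hermitian manifolds, with the same hypotheses and the same range of exponents. The main tool is a weighted Lipschitz sup-convolution. The equation is never differentiated, and the only auxiliary equation we solve is the Monge–Ampère equation on a Euclidean ball.

## 1. Introduction

Let $(M,\omega)$ be a connected compact Hermitian manifold of dimension $n$, and write $dd^c=i\partial\bar\partial$. Let $\Gamma\subset\mathbb R^n$ be an open symmetric convex cone that contains the positive orthant and is contained in $\{\sum\lambda_i>0\}$. Let $f\in C^\infty(\Gamma)\cap C(\overline\Gamma)$ be symmetric and concave, with
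$$
f>0,\quad f_i:=\frac{\partial f}{\partial\lambda_i}>0,\quad \prod_i f_i\ge\gamma_0>0\quad\text{in }\Gamma,\qquad f=0\quad\text{on }\partial\Gamma .
$$
The bound on $\prod f_i$ is the determinant condition of Guo–Phong–Tong [GPT]. No homogeneity is assumed.

For a real $(1,1)$-form $\alpha$ with eigenvalues $\lambda$ relative to $\omega$, we write $\alpha\in\Gamma$ if $\lambda\in\Gamma$, and we put $F(\alpha)=f(\lambda)$. Fix a smooth form $\chi\in\Gamma$, and set $\chi_v=\chi+dd^cv$.

A function $v\in C(M)$ is *admissible* if $\chi_P(x)\in\overline\Gamma$ whenever a $C^2$ function $P$ touches $v$ from above at $x$. For smooth $v$ this just means $\chi_v\in\overline\Gamma$. Given $G\in C(M)$, a *viscosity solution* of $F(\chi_u)=e^G$ is an admissible function $u$ such that $F(\chi_P)\ge e^G$ wherever $P$ touches $u$ from above, and
$$
F(\chi_P)(x)\le e^{G(x)}\quad\text{whenever $P$ touches $u$ from below at $x$ and }\chi_P(x)\in\Gamma. \tag{1}
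$$

**Theorem** (Xu [X, Theorem 1.1]). *Let $p>1$, $q=p/(p-1)$, $K>0$ and*
$$0<\mu<\frac{2}{1+nq}.$$
*Every viscosity solution of $F(\chi_u)=e^G$ with $G\in C(M)$ and $\|e^{nG}\|_{L^p}\le K$ satisfies*
$$\|u-\max_M u\|_{C^\mu(M)}\le C(M,\omega,\chi,\Gamma,\gamma_0,p,\mu,K).$$

### Previous work

For the Monge–Ampère equation on Kähler manifolds, Hölder continuity is due to Kołodziej [K2]. The range above was obtained in [DDGHKZ], and in [LPT] on Hermitian manifolds. A recent preprint [H] enlarges it to $\mu<2/(nq)$ in the Kähler Monge–Ampère case with $n\ge2$.

For Hessian equations, Cheng–Xu [CX1] obtained a smaller exponent by sup-convolution, on Kähler manifolds with nonnegative bisectional curvature. Without the curvature assumption, a sup-convolution of Chu–Liu [CL] gives a logarithmic modulus of continuity for $\sigma_k$ equations. Guo–Song [GS] gave a direct gradient estimate for smooth solutions with Lipschitz right-hand side.

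To my knowledge, [X] contains the only proof of the theorem. It uses:

- Gaussian bounds for the Chern heat kernel;
- an auxiliary homogeneous operator attached to $\Gamma$, and smooth solvability of a penalized equation for it;
- a second-order estimate for that equation, followed by a blow-up argument and a Liouville theorem;
- a De Giorgi iteration and a bootstrap of the exponent.

### What is new

The proof below uses none of these. It studies the explicit function
$$
u_\Lambda(x)=\max_{y\in M}\big[u(y)-\Lambda e^{Aw(x)}d(x,y)\big],
$$
where $w$ is a smooth admissible function close to $u$.

The difficulty with an unweighted sup-convolution is that its loss of positivity has the same order as the quantity to be estimated, with a constant that is not small. The weight, together with a small unitary rotation, turns this loss into a multiple of $\chi_w$ plus a harmless gradient term (Lemma 5). Such a loss is repaired by averaging with $w$, and the cost now carries the small factor $\|u-w\|_\infty$. One integration by parts shows that the set $\{u_\Lambda>u\}$ is small. These two observations are the new points. Combined with stability, they give a recurrence which yields the full range of exponents at once.

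Several ingredients are borrowed, and all of these are proved below in the form needed.

- Transport by affine maps with unitary differential is from [CX1].
- Comparison with a nearby smooth admissible function found by compactness is from [GS]; see also [CX2] for the compactness argument.
- The exponential weight is modelled on Błocki's gradient estimate [B].
- Lemma 1 is a Richberg-type theorem; compare [HLP].
- Lemma 3 uses an auxiliary Monge–Ampère equation as in [GPT], with local solutions glued as in Guedj–Lu [GL]. Stability arguments without iteration also appear in [GS] and [CL].

## 2. Notation and classical facts

We identify a real $(1,1)$-form $\alpha$ with the Hermitian form $\alpha(\xi)=\sum\alpha_{j\bar k}\xi^j\bar\xi^k$. In a chart, write $|\xi|_z^2=\omega_z(\xi)=\langle g(z)\xi,\xi\rangle$, where $\langle\cdot,\cdot\rangle$ is the standard Hermitian product, linear in the first slot. Let $d$ and $\nabla$ be the distance and gradient of this metric.

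Fix finitely many charts, each defined near the closed ball $\overline{\mathbb B}_3\subset\mathbb C^n$, whose unit balls cover $M$. In the $j$-th chart fix $\rho_j\in C_c^\infty(\mathbb B_2)$ with $0\le\rho_j\le1$ and $\rho_j=1$ on $\mathbb B_1$.

**The cone.** At each point, the forms in $\Gamma$ (or in $\overline\Gamma$) make up a convex cone, stable under adding semipositive forms, and $F$ is concave on it [CNS]. Since $\chi\in\Gamma$ and $M$ is compact, there is $A_0>0$ with
$$A_0\chi-\omega\in\Gamma\quad\text{on }M. \tag{2}$$
If $\theta>0$ has eigenvalues $\lambda$, and $\alpha\in\overline\Gamma$, then $\theta+\alpha\in\Gamma$ and
$$
F(\theta+\alpha)\ge F(\theta)\ge\sum\lambda_if_i(\lambda)\ge n\,(\gamma_0\,\theta^n/\omega^n)^{1/n}. \tag{3}
$$
The first inequality holds because a nonnegative concave function on a half-line is nondecreasing. The second follows from concavity and $f(0)=0$. The third is the AM–GM inequality.

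**Transport.** Let $v$ be admissible, and let $\Phi$ be holomorphic near $x$ with $\Phi^*\omega=\omega$ at $x$. Applying the definition of admissibility to $P\circ\Phi^{-1}$ gives
$$
P\text{ touches }v\circ\Phi\text{ from above at }x\quad\Longrightarrow\quad \Phi^*\chi+dd^cP\in\overline\Gamma\ \text{ at }x. \tag{4}
$$

Besides the theorems of Rellich and Rademacher, we use the following classical results. Put $\Delta=\operatorname{tr}_\omega dd^c$.

**(I)** There is a smooth positive probability measure $dV$ with $\int\Delta\phi\,dV=0$ for all smooth $\phi$ [G]. We use $dV$ for all norms and for the measure $|E|$ of a set. This changes $K$ only by a fixed factor.

**(II)** Smooth functions with $\Delta v\ge-\operatorname{tr}_\omega\chi$ and $\max v=0$ are uniformly bounded in $L^1$. This is the weak Harnack inequality [GT, Theorem 8.18], applied to $-v$ along a chain of balls.

**(III)** Let $s>1$, and let $h>0$ be smooth on a closed ball in $\mathbb C^n$. There is a smooth strictly plurisubharmonic $\varphi\le 0$ on the ball, zero on the boundary, with $\det\varphi_{j\bar k}=h$ [CKNS]. Moreover $\|\varphi\|_\infty$ is bounded in terms of $s$, the ball and an upper bound for $\|h\|_{L^s}$ [K1].

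**(IV)** A convex function is twice differentiable almost everywhere. Its pointwise Hessian is locally integrable and is at most its distributional Hessian [EG, Chapter 6].

**(V)** The regularized maximum $\max_\varepsilon(t_1,\dots,t_k)$ is smooth, convex and nondecreasing, and its partial derivatives sum to $1$. It is within $\varepsilon$ of the maximum, and $\max_\varepsilon(t)=t$. An argument that is at least $2\varepsilon$ below the maximum can be omitted [D, Lemma I.5.18]. In particular, $dd^c\max_\varepsilon(v_1,\dots,v_k)$ dominates a convex combination of the forms $dd^cv_j$.

Let $\mathcal S$ be the set of all solutions with $\max u=0$, for all $f$ and $G$ allowed by the given $\Gamma,\gamma_0,p,K$. Put
$$
\nu=\frac{\mu}{2-\mu}<\frac1{nq},\qquad \beta=\frac{2\nu}{1-\nu}=\frac{\mu}{1-\mu}.
$$
Constants $c,C>0$ depend only on the data in the theorem and may change from line to line.

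## 3. Smoothing, energy and stability

**Lemma 1.** *Every admissible function $v$ is a uniform limit of smooth admissible functions.*

*Proof.* Fix $\varepsilon>0$ and work in one chart. For $x\in\mathbb B_{5/2}$ put
$$v^k(x)=\max_{|y|\le3}\,\big[v(y)-k|y-x|^2\big].$$
A maximizer $y$ satisfies $k|y-x|^2\le v(y)-v(x)$. By uniform continuity, $k|y-x|^2\to0$ and $v^k\to v$ uniformly as $k\to\infty$.

Let $\Phi(z)=y+N(z-x)$, where $N=g(y)^{-1/2}g(x)^{1/2}=I+O(|y-x|)$. If $P$ touches $v^k$ from above at $x$, then $P+k|\Phi(z)-z|^2$ touches $v\circ\Phi$ from above at $x$. The added term has complex Hessian $O(k|y-x|^2)$, and $\Phi^*\chi=\chi+O(|y-x|)$ at $x$. So (4) gives $\chi_P+\varepsilon\omega\in\overline\Gamma$ at $x$ once $k$ is large. Fix such a $k$, with $|v^k-v|\le\varepsilon/2$.

The function $v^k+k|z|^2$ is convex. By (IV), the pointwise form $\alpha=\chi+\varepsilon\omega+dd^cv^k$ exists and lies in $\overline\Gamma$ almost everywhere. Also $\alpha\ge-L\omega$ for some $L=L(k)>0$.

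Let $|x'-x|\le t$, and let $\lambda_i'$ and $\lambda_i$ be the ordered eigenvalues of $\alpha(x')$ relative to $\omega(x')$ and $\omega(x)$ respectively. By the min–max formula $\lambda_i=(1+O(t))\lambda_i'$, so
$$\lambda_i\ge(1-Ct)\lambda_i'-2CtL.$$
Hence $\alpha(x')+2CtL\,\omega(x)$ lies in the cone $\overline\Gamma$ at the point $x$. Average in $x'$ against a mollifier of small radius $t$, and use (IV). In the $j$-th chart this gives a smooth function $v_j$ on $\mathbb B_2$ with
$$|v_j-v|\le\varepsilon,\qquad \chi_{v_j}+2\varepsilon\omega\in\overline\Gamma.$$

Let $\tilde v=\max_\varepsilon(v_j+5\varepsilon\rho_j)_j$, using at each point those $v_j$ that are defined there. Where $\rho_j=0$, the $j$-th argument can be omitted, so $\tilde v$ is smooth on $M$. By (V), $|\tilde v-v|\le7\varepsilon$ and $\chi_{\tilde v}+C\varepsilon\omega\in\overline\Gamma$. By (2), $\tilde v/(1+CA_0\varepsilon)$ is admissible. Let $\varepsilon\to0$. ∎

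**Lemma 2.** *If $v_1,v_2$ are admissible, then $v_1-v_2\in W^{1,2}(M)$ and*
$$\int_M|\nabla(v_1-v_2)|^2\,dV\le C\|v_1-v_2\|_\infty .$$

*Proof.* By Lemma 1 we may assume both functions are smooth. Put $\phi=v_1-v_2$. Using (I) and $\operatorname{tr}_\omega\chi_{v_i}\ge0$,
$$
\int|\partial\phi|^2=-\int\phi\,\Delta\phi\le\|\phi\|_\infty\int(\operatorname{tr}_\omega\chi_{v_1}+\operatorname{tr}_\omega\chi_{v_2})=2\|\phi\|_\infty\int\operatorname{tr}_\omega\chi .\qquad∎
$$

The next lemma is the only place where the equation is used.

**Lemma 3.** *There are $c,C>0$ with the following property. Let $u\in\mathcal S$, let $v$ be admissible, let $a\in\mathbb R$, and put $Z=\{v-u\ge a\}$. If $|Z|\le c$, then*
$$\max_M(v-u)\le a+C(1+\|v\|_\infty)|Z|^\nu .$$

*Proof.* By Lemma 1, after increasing $a$ by an arbitrarily small amount, we may assume that $v$ is smooth.

Define $s>1$ by $1/s=1/p+n\nu$. Hölder's inequality gives $\|\mathbf 1_Ze^{nG}\|_{L^s}\le K|Z|^{n\nu}$. Let $\varepsilon>K^{1/n}|Z|^\nu$. Since $\mathbf 1_Ze^{nG}$ is bounded and upper semicontinuous, there is a smooth $h$ with
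$$\varepsilon^nh>\mathbf 1_Ze^{nG},\qquad \|h\|_{L^s}\le1 .$$

In each chart, (III) gives a smooth strictly plurisubharmonic $\varphi_j$ on $\mathbb B_2$ with
$$n^n\gamma_0(dd^c\varphi_j)^n=h\,\omega^n,\qquad -C_1\le\varphi_j\le0.$$
The function $\psi_j=\max_1\big(\varphi_j,\,2-(C_1+4)\rho_j\big)$ equals $\varphi_j$ on $\mathbb B_1$ and equals $2$ outside the support of $\rho_j$. Extend it by $2$ to $M$. Then $dd^c\psi_j\ge-C\omega$.

So $\psi=\sum\psi_j$ satisfies $|\psi|\le C$. For a suitable constant $C_2$, the form $\theta=C_2\omega+dd^c\psi$ dominates $dd^c\varphi_j$ on the $j$-th unit ball. Thus $\theta>0$ and $n^n\gamma_0\theta^n\ge h\,\omega^n$ on $M$.

Put $\delta=C_2A_0\varepsilon$. If $c$ is small and $\varepsilon$ is close to $K^{1/n}|Z|^\nu$, then $\delta\le1$. The function $P=(1-\delta)v+\varepsilon\psi$ satisfies
$$
\chi_P=\varepsilon\theta+(1-\delta)\chi_v+C_2\varepsilon(A_0\chi-\omega).
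$$
By (2) and (3), $\chi_P\in\Gamma$ and $F(\chi_P)\ge\varepsilon h^{1/n}$, which exceeds $e^G$ on $Z$. By (1), the maximum of $P-u$ is therefore attained outside $Z$. Hence
$$\max(v-u)\le a+2\|P-v\|_\infty\le a+C(1+\|v\|_\infty)\varepsilon .$$
Let $\varepsilon$ decrease to $K^{1/n}|Z|^\nu$. ∎

**Lemma 4.** *There is $B$ such that $-B\le u\le0$ for all $u\in\mathcal S$. For each $\eta>0$ there is a finite set $\mathcal W_\eta$ of smooth admissible functions such that every $u\in\mathcal S$ satisfies $\|u-w\|_\infty\le\eta$ for some $w\in\mathcal W_\eta$.*

*Proof.* By (II) and Lemma 1, $|\{-u\ge a\}|\le C/a$ for $a>0$. Lemma 3 with $v=0$ and $a=C/c$ gives the bound $B$.

By Lemma 2 with $v_2=0$, the set $\mathcal S$ is then bounded in $W^{1,2}$. By Rellich's theorem, every sequence in $\mathcal S$ has a subsequence $(u_j)$ that is Cauchy in $L^2$. For every $a>0$ we have $|\{u_j-u_k\ge a\}|\to0$ as $j,k\to\infty$, so Lemma 3 shows that $(u_j)$ is uniformly Cauchy. Thus $\mathcal S$ is totally bounded in $C(M)$. Take a finite $\eta/2$-net in $\mathcal S$ and apply Lemma 1 to its members. ∎

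## 4. The weighted sup-convolution

Let $u$ be admissible with $-B\le u\le0$, and let $b\in C^\infty(M)$. For $\Lambda>0$ define
$$
u_\Lambda(x)=\max_{y\in M}\big[u(y)-\Lambda e^{b(x)}d(x,y)\big],\qquad m(\Lambda)=\max_M(u_\Lambda-u).
$$
Then $u_\Lambda$ is Lipschitz, and $u\le u_\Lambda\le u_{\Lambda/2}\le0$.

From now on $C_b$ denotes a constant that may also depend on $b$, but not on $u$ or $\Lambda$. "Large $\Lambda$" means $\Lambda\ge C_b$. **Constants $C$ and $O(\cdot)$ terms do not depend on $b$.**

For a point $x$ and a maximizer $y$, write $\ell=\Lambda e^{b(x)}d(x,y)$. We have $u(y)-\ell\ge u(x)$ and $u(y)-\ell/2\le u(x)+m(\Lambda/2)$. Hence
$$
\ell\le B,\qquad \ell\le2m(\Lambda/2). \tag{5}
$$
In particular $d(x,y)\le C_b/\Lambda$.

Suppose that $\Lambda$ is large and $y\ne x$. Let $P$ be differentiable at $x$ and touch $u_\Lambda$ from above there. Then $P+\Lambda e^bd(\cdot,y)$ has a local minimum at $x$, so
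$$
\nabla P(x)=-\Lambda e^{b(x)}\nabla_xd(x,y)-\ell\,\nabla b(x),\qquad\text{where }|\nabla_xd(x,y)|=1. \tag{6}
$$

**Lemma 5.** *There is $C_0>0$, independent of $b$, such that the following holds for large $\Lambda$. If a $C^2$ function $P$ touches $u_\Lambda$ from above at $x$, and $\ell$ is as above, then at $x$*
$$
\chi_P+\ell\,\big(dd^cb+C_0\,\omega+C_b\Lambda^{-2}\,i\partial P\wedge\bar\partial P\big)\in\overline\Gamma .
$$

*Proof.* If $y=x$, then $\ell=0$ and $P$ touches $u$ from above, so there is nothing to prove. Let $y\neq x$.

*Coordinates.* Take a fixed chart with $x\in\mathbb B_1$, and make a complex affine change so that $x=0$ and $g(0)=I$. Write $y=r\zeta_0$ with $r>0$ and $|\zeta_0|=1$. Then $r\le C_b/\Lambda$, so every term $C_br$ below is at most $1$ when $\Lambda$ is large.

The function $d^2$ is smooth near the diagonal, and $d(z,z+\zeta)^2=|\zeta|_z^2+O(|\zeta|^3)$. By Taylor's formula,
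$$
d(z,z+r\zeta)=r|\zeta|_z+r^2R(z,\zeta,r), \tag{7}
$$
where $R$ is uniformly bounded in $C^2$ for small $z,r$ and $\frac12\le|\zeta|\le2$. In particular,
$$
\Lambda re^{b(0)}=\ell\,(1+O(r)),\qquad -\nabla_xd(x,y)=\zeta_0+O(r). \tag{8}
$$

*The rotation.* Let $a=\nabla b(0)\in\mathbb C^n$, so that $db_0(\xi)=\operatorname{Re}\langle\xi,a\rangle$. Define
$$
S\xi=\langle\xi,\zeta_0\rangle a-\langle\xi,a\rangle\zeta_0,\qquad N=g(y)^{-1/2}e^{rS},\qquad \Phi(z)=y+Nz .
$$
The matrix $S$ is skew-Hermitian, so $e^{rS}$ is unitary and $\Phi^*\omega=\omega$ at $0$. Since $g(y)^{-1/2}=I+O(r)$, we have $N=I+r(S+T)$ with $\|T\|\le C+C_br\le C+1$. Thus
$$\Phi(z)=z+r\zeta(z),\qquad \zeta(z)=\zeta_0+Sz+Tz .$$

Put $Q(z)=\Lambda e^{b(z)}d(z,\Phi(z))$. Then $P+Q$ touches $u\circ\Phi$ from above at $0$. At that point $\Phi^*\chi\le\chi+C_br\,\omega\le\chi+\ell\omega$, by (8) and because $\Lambda$ is large. So (4) gives
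$$
\chi_P+\ell\omega+dd^cQ\in\overline\Gamma\quad\text{at }0. \tag{9}
$$

*The Hessian of $Q$.* Move the linear part of $b$ into the vector field:
$$
e^{b(z)}|\zeta(z)|_z=e^{\tilde b(z)}H(z),
$$
where
$$
\tilde b=b-\operatorname{Re}\langle z,a\rangle,\qquad \tilde\zeta=e^{\langle z,a\rangle}\zeta,\qquad H(z)=|\tilde\zeta(z)|_z .
$$
At $0$ we have $d\tilde b=0$, $dd^c\tilde b=dd^cb$ and $H=1$. Therefore
$$dd^c(e^{\tilde b}H)=e^{b(0)}(dd^cb+dd^cH)\quad\text{at }0.$$
By the choice of $S$,
$$
d\tilde\zeta_0(\xi)=\langle\xi,a\rangle\zeta_0+S\xi+T\xi=\langle\xi,\zeta_0\rangle a+T\xi .
$$
Now $H$ is the composition of the fixed function $(z,\zeta)\mapsto|\zeta|_z$, which is smooth near $(0,\zeta_0)$, with the holomorphic map $z\mapsto(z,\tilde\zeta(z))$. Since $dd^c$ commutes with holomorphic pull-back, at $0$ we get
$$
dd^cH(\xi)\le C\big(|\xi|^2+|d\tilde\zeta_0(\xi)|^2\big)\le C|\xi|^2+C_b|\langle\xi,\zeta_0\rangle|^2 .
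$$
By (7), $Q/(\Lambda r)$ differs from $e^{\tilde b}H$ by a function whose Hessian at $0$ has norm at most $C_br$. Using the first part of (8), we conclude that at $0$
$$
dd^cQ(\xi)\le\ell\,\big(dd^cb(\xi)+C|\xi|^2+C_b|\langle\xi,\zeta_0\rangle|^2\big). \tag{10}
$$

*The remaining direction.* By (5), (6) and (8), $|\nabla P(0)-\Lambda e^{b(0)}\zeta_0|\le C_b$. Since $\langle\xi,\nabla P(0)\rangle=2\partial P(\xi)$, this gives
$$
|\langle\xi,\zeta_0\rangle|^2\le C_b\Lambda^{-2}\big(|\partial P(\xi)|^2+|\xi|^2\big).
$$
Insert this into (10). For large $\Lambda$, the resulting term $C_b\Lambda^{-2}|\xi|^2$ is at most $|\xi|^2$. The lemma now follows from (9). ∎

## 5. Proof of the theorem

Fix, in this order,
$$A=C_0A_0,\qquad \eta=2^{-\beta-5}/A .$$
Given $u\in\mathcal S$, choose $w\in\mathcal W_\eta$ with $\|u-w\|_\infty\le\eta$, and apply Section 4 with $b=Aw$. Since $\mathcal W_\eta$ is finite, all the constants $C_b$ now depend only on the data of the theorem, and we write them as $C$.

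We claim that for large $\Lambda$,
$$
m(\Lambda)\le2^{-\beta-2}\,m(\Lambda/2)+C\big(\Lambda^{-2}m(\Lambda/2)\big)^\nu . \tag{11}
$$
Put $\sigma=2m(\Lambda/2)$. Since $m(\Lambda)\le m(\Lambda/2)$, we may assume $\sigma>0$.

**Step 1: the set $E=\{u_\Lambda>u\}$ is small.** By Lemma 5, (5) and (6), we have $dd^cP+C\omega\in\overline\Gamma$ wherever $P$ touches $u_\Lambda$ from above. By (2), there is therefore a constant $C_3$ such that $u_\Lambda/C_3$ is admissible for all large $\Lambda$. Lemma 2 gives
$$
\int_M|\nabla(u_\Lambda-u_{\Lambda/2})|^2\,dV\le C\|u_\Lambda-u_{\Lambda/2}\|_\infty\le C\,m(\Lambda/2).
$$
At $x\in E$ we have $u_{\Lambda/2}\ge u_\Lambda>u$, so the maximizers for both functions differ from $x$. Both functions are differentiable almost everywhere. Applying (6) to each, with $P$ the function itself, we get
$$
|\nabla u_\Lambda|-|\nabla u_{\Lambda/2}|\ge\tfrac12\Lambda e^b-C\ge\Lambda/C\quad\text{a.e. on }E .
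$$
Hence
$$|E|\le C\Lambda^{-2}m(\Lambda/2). \tag{12}$$

**Step 2: $u_\Lambda$ is close to an admissible function.** Write
$$dd^cb+C_0\omega=A\chi_w-C_0(A_0\chi-\omega).$$
Both $\chi_w$ and $A_0\chi-\omega$ lie in $\overline\Gamma$, and $\ell\le\sigma$ by (5). So Lemma 5 shows that, wherever $P$ touches $u_\Lambda$ from above,
$$
\chi_P+A\sigma\chi_w+\kappa\, i\partial P\wedge\bar\partial P\in\overline\Gamma,\qquad\text{where }\kappa=C\sigma\Lambda^{-2}. \tag{13}
$$
Define
$$
v=\frac{\kappa^{-1}(e^{\kappa u_\Lambda}-1)+A\sigma w}{1+A\sigma}.
$$
Any $C^2$ function $\tilde P$ touching $v$ from above at $x$ is given by the same formula, with $u_\Lambda$ replaced by a $C^2$ function $P$ touching $u_\Lambda$ from above at $x$. With $t=e^{\kappa u_\Lambda(x)}\in(0,1]$, we have at $x$
$$
(1+A\sigma)\chi_{\tilde P}=t\big(\chi_P+A\sigma\chi_w+\kappa\, i\partial P\wedge\bar\partial P\big)+(1-t)(\chi+A\sigma\chi_w).
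$$
This lies in $\overline\Gamma$ by (13). So $v$ is admissible.

Once $\Lambda\min e^b\ge\operatorname{Lip}w$, the sup-convolution of $w$ is $w$ itself. Sup-convolution does not increase uniform distances, so $\|u_\Lambda-w\|_\infty\le\eta$. Also $0\le e^s-1-s\le s^2/2$ for $s\le0$. Therefore, for large $\Lambda$,
$$
\|v-u_\Lambda\|_\infty\le\tfrac12\kappa B^2+A\sigma\eta<2A\eta\sigma . \tag{14}
$$

**Step 3: stability.** By (14), $\{v-u\ge2A\eta\sigma\}\subset E$ and $\|v\|_\infty\le C$. By (12) and $m\le B$, we have $|E|\le c$ for large $\Lambda$. Lemma 3 and (14) now give
$$
m(\Lambda)\le2A\eta\sigma+\max(v-u)\le4A\eta\sigma+C|E|^\nu .
$$
Since $4A\eta\sigma=2^{-\beta-2}m(\Lambda/2)$, this and (12) prove (11).

**Conclusion.** Recall that $\beta=2\nu/(1-\nu)$. By Young's inequality, the last term of (11) is at most $2^{-\beta-2}m(\Lambda/2)+C\Lambda^{-\beta}$. So there is $\Lambda_0$, depending only on the data, such that
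$$
\Lambda^\beta m(\Lambda)\le\tfrac12\,(\Lambda/2)^\beta m(\Lambda/2)+C\qquad\text{for }\Lambda\ge\Lambda_0 .
$$
For $\Lambda\le\Lambda_0$ we have $\Lambda^\beta m(\Lambda)\le\Lambda_0^\beta B$. By induction over dyadic intervals, $m(\Lambda)\le C\Lambda^{-\beta}$ for all $\Lambda>0$. By the definition of $m$, this implies
$$
u(y)-u(x)\le C\Lambda^{-\beta}+C\Lambda\,d(x,y)\qquad\text{for all }x,y\in M,\ \Lambda>0 .
$$
For $x\ne y$ take $\Lambda=d(x,y)^{\mu-1}$. Since $\beta(1-\mu)=\mu$, we obtain
$$|u(y)-u(x)|\le C\,d(x,y)^\mu .$$
Together with $-B\le u\le0$, this proves the theorem. ∎

**Remarks.**

1. The proof uses only admissibility and the supersolution property (1). It also proves the $L^\infty$ estimate (Lemma 4), which [X] quotes from the literature.
2. As in [X], the constant is not explicit. Here the reason is the compactness argument in Lemma 4.
3. Xu passes from the theorem to bounded pluripotential solutions of the $k$-Hessian equation by a separate approximation argument [X, Section 9]. That argument uses only the statement of the theorem, so it applies unchanged.
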